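\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}

\title{Edge-regular graphs with regular cliques of prescribed nexus and order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every positive integer $e$ and every sufficiently large $s$, we construct an edge-regular graph that has an $e$-regular clique of order $s$ and is not strongly regular.
In particular, every positive integer is the nexus of infinitely many strictly Neumaier graphs.
This answers a question of Evans, Goryainov, Ryabov, and Zhao.
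\end{abstract}

\section{Introduction}

Throughout, graphs are finite and simple.
A $k$-regular graph on $N$ vertices, with $k>0$, is \textbf{edge-regular} with \textbf{parameters} $(N,k,\lambda)$ if each of its edges lies in exactly $\lambda$ triangles.
It is \textbf{strongly regular} if, in addition, all pairs of distinct non-adjacent vertices have the same number of common neighbours.

A clique is \textbf{$e$-regular}, where $e>0$, if each vertex outside it has exactly $e$ neighbours in it, and $e$ is then its \textbf{nexus}.
A \textbf{spread} is a partition of the vertex set into cliques.
A \textbf{strictly Neumaier graph} with parameters $(N,k,\lambda;e,s)$ is an edge-regular graph with parameters $(N,k,\lambda)$ that has an $e$-regular clique of order $s$ and is not strongly regular.

Neumaier~\cite{Neu} asked whether such graphs exist.
Greaves and Koolen~\cite{GK18} found infinitely many, all with nexus $1$, and asked whether the nexus can exceed $2$.
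Further families with nexus $1$ are given in \cite{ACDKZ,ACDKV,EGKM,GK19}.
Less is known for larger nexus.
Evans, Goryainov, and Panasenko~\cite{EGP} realised every power of $2$ and asked about the other integers.
Greaves and Tan~\cite{GT25} found sporadic examples whose nexus is not a power of $2$, and later~\cite{GT26} obtained nexus $(q-1)^2/2$ for each prime power $q\geqslant 7$ with $q \equiv 3 \pmod 4$.
Evans, Goryainov, Ryabov, and Zhao~\cite{EGRZ} gave Cayley graphs with nexus $4^j$ and stated the general problem.

\textbf{Question~\cite[Section 1]{EGRZ}:}
Which positive integers occur as the nexus of a strictly Neumaier graph?

We show that all of them do, and that the order of the clique can be prescribed as well, with finitely many exceptions for each nexus.

\begin{theorem}\label{thm:main}
For each positive integer $e$ there are positive integers $s_0$ and $\gamma$ with the following property.
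For every $s \geqslant s_0$, there is a strictly Neumaier graph of diameter $3$ with parameters
\[
	\bigl(s+s(s-1)\nu,\ (s-1)(1+e\nu),\ s-2+e(e-1)\nu;\ e,\ s\bigr), \quad \text{where } \nu=\gamma s.
\]
\end{theorem}

The graphs of \cite{GK18} have a spread of regular cliques.
A second, algebraic construction achieves this for every other nexus.

\begin{theorem}\label{thm:spread}
Let $e \geqslant 2$, let $q = er+1$ be a prime power, and let $n=q^a$, where $\gcd(a,r)=1$ and $n>2(e+1)r^r$.
Then there is a strictly Neumaier graph with parameters
\[
	\bigl(n^2(n+e-1)/e,\ (n-1)(n+e+1),\ e(n+e-1)-2;\ e,\ n\bigr)
\]
that has a spread of $e$-regular cliques.
\end{theorem}

A suitable $q$ exists for every $e$, since any prime not dividing $e$ has a power congruent to $1$ modulo $e$.
To our knowledge, no fixed nexus greater than $1$ was previously known to occur infinitely often.

In Section~\ref{sec:spread}, we define the graphs for Theorem~\ref{thm:spread} and show that they are edge-regular.
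Section~\ref{sec:prescribed} contains an existence result for edge-regular graphs, which we use in Section~\ref{sec:clique} to build the graphs for Theorem~\ref{thm:main}.
In Section~\ref{sec:notSRG}, we show that neither construction yields strongly regular graphs.
Section~\ref{sec:conclusion} completes the proofs and lists what remains open.

\section{A parametrised graph with a spread}
\label{sec:spread}

In this section we join copies of a Latin square graph along parallel classes.
This way of joining comes from the constructions of strongly regular graphs by Wallis~\cite{Wallis}, Fon-Der-Flaass~\cite{FDF}, and Muzychuk~\cite{Muz}.
Mutually orthogonal Latin squares play a related role in \cite{GT26}.

Fix $e \geqslant 2$, a prime power $q=er+1$, and a power $n=q^a$, and set $m=(n-1)/e$.
Let $H$ be the subgroup of order $e$ of $\F_q^*$, and regard $V=\F_n \oplus \F_n$ as a vector space over $\F_q$.
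Suppose that we are given subspaces $L_0,\dots,L_{e+1}$ of $V$ of cardinality $n$ and $\F_q$-linear surjections $\ell_1,\dots,\ell_m : V \to \F_n$.
We call these data \textbf{admissible} if
\begin{enumerate}[({A}1)]
	\item any two of $L_0,\dots,L_{e+1},\ker \ell_1,\dots,\ker \ell_m$ intersect trivially, and
	\item for each nonzero $u \in L_0\cup\dots\cup L_{e+1}$ there is exactly one $i$ with $\ell_i(u) \in H$.
\end{enumerate}
By (A1), cosets of two different subspaces in this list meet in exactly one point.

Given admissible data, read the subscripts of the $\ell_i$ modulo $m+1$ and define a graph $X$ on $V \times \Z_{m+1}$ as follows.
Distinct vertices $(x,\alpha)$ and $(y,\beta)$ are adjacent if
\begin{itemize}
	\item $\alpha=\beta$ and $x-y \in L_0 \cup \dots \cup L_e$, or
	\item $\alpha \ne \beta$ and $\ell_{\beta-\alpha}(x)+\ell_{\alpha-\beta}(y) \in H$.
\end{itemize}
The subspace $L_{e+1}$ will serve only to show that $X$ is not strongly regular.
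We call the sets $V \times \{\alpha\}$ \textbf{fibres}.
For $\alpha \neq \beta$, the neighbours of $(y,\beta)$ in fibre $\alpha$ form $e$ cosets of $\ker \ell_{\beta-\alpha}$.

\begin{lemma}\label{lem:spread}
The graph $X$ is regular with valency $(n-1)(n+e+1)$.
The cosets of $L_0$ in the fibres form a spread of $e$-regular cliques of order $n$.
\end{lemma}
\begin{proof}
The valency is $(e+1)(n-1)+men$.
Let $\C$ be a coset of $L_0$ in some fibre.
A vertex $(x,\alpha) \notin \C$ of the same fibre has one neighbour in $\C$ in each of $x+L_1,\dots,x+L_e$.
A vertex of another fibre is adjacent to $e$ cosets of some $\ker\ell_i$, and each of these meets $\C$ once.
\end{proof}

Next we count common neighbours.

\begin{lemma}\label{lem:common}
Let $(x,\alpha)$ and $(y,\beta)$ be distinct vertices of $X$.
The number of their common neighbours is
\begin{enumerate}[(i)]
	\item $e(n+e-1)-2$ if they are adjacent;
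	\item $en+e(e+1)$ if they are not adjacent and $\alpha \neq \beta$;
	\item $(e-1)n+e(e+1)$ if $\alpha=\beta$ and $x-y \in L_{e+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
First suppose that $\alpha=\beta$ and $u=x-y \in L_j$.
The number of common neighbours in other fibres is $n\sum_i |H \cap (H+\ell_i(u))|$.
The sum counts the triples $(i,h,h')$ with $h,h' \in H$ and $\ell_i(u)=(h-1)h'$.
There are none with $h=1$, by (A1).
For each $h\neq 1$ there is exactly one, by (A2) applied to $u/(h-1)$.
Hence the other fibres contribute $(e-1)n$.
The fibre $\alpha$ contributes $n-2+e(e-1)$ if $j \leqslant e$, and $e(e+1)$ if $j=e+1$.
This gives (i) for $\alpha=\beta$, and (iii).

Now suppose that $\alpha \neq \beta$.
In each of the other $m-1$ fibres, the two neighbourhoods consist of $e$ cosets of two different kernels, so they share $e^2$ vertices.
In fibre $\alpha$, a coset of $\ker\ell_{\beta-\alpha}$ contains no neighbours of $(x,\alpha)$ if it contains $x$, and $e+1$ neighbours otherwise.
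So fibre $\alpha$ contributes $(e-1)(e+1)$ if the two vertices are adjacent and $e(e+1)$ if they are not.
The same holds for fibre $\beta$.
Since $(m-1)e^2=en-e(e+1)$, we obtain (i) and (ii).
\end{proof}

It remains to find admissible data.
We take the $\ker \ell_i$ among the $\F_n$-subspaces of $V$ and the $L_j$ among the subspaces used in Andr\'e's translation planes~\cite{Andre}.

\begin{proposition}\label{pro:admissible}
If $\gcd(a,r)=1$ and $n>2(e+1)r^r$, then admissible data exist.
\end{proposition}
\begin{proof}
Let $P$ be the subgroup of index $r$ in $\F_n^*$.
Since $(n-1)/(q-1) \equiv a \pmod r$, the group $\F_q^*$ maps onto $\F_n^*/P$, and so $P \cap \F_q^*=H$.

Choose $\gamma_1,\dots,\gamma_r \in \F_n^*$ with distinct norms over $\F_q$.
Let $\Delta$ be the set of elements of $\F_n$ whose norm is none of these.
Then $|\Delta|=n-m>(e+1)r^r$.
For $\delta \in \Delta$, the $\F_q$-linear map
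\[
	g_{i,\delta}(x)=\delta x^q-\gamma_i x
\]
is a bijection of $\F_n$, because a nonzero root would force $\delta$ and $\gamma_i$ to have the same norm.
Set $x_{i,\delta}=g_{i,\delta}^{-1}(1)$.
The tuple $(x_{1,\delta}P,\dots,x_{r,\delta}P)$ takes at most $r^r$ values, so it is the same for some distinct $\delta_0,\dots,\delta_{e+1} \in \Delta$.
Choose $b_1,\dots,b_r \in \F_q^*$ such that the $r$ cosets $b_ix_{i,\delta_0}P$ are distinct.

Let $W$ be a set of coset representatives for $H$ in $P$, so that $r|W|=m$.
Define
\[
	L_j=\{(x,\delta_jx^q) : x \in \F_n\}, \qquad \ell_{i,w}(x,y)=(w^qy-\gamma_iwx)/b_i
\]
for $0 \leqslant j \leqslant e+1$, $1 \leqslant i \leqslant r$, and $w \in W$.
The $L_j$ clearly intersect trivially in pairs.
The kernel of $\ell_{i,w}$ is the line $y=\gamma_iw^{1-q}x$.
The norm of its slope determines $i$, and the slope then determines $w$ because $P \cap \F_q^*=H$.
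So the $m$ kernels intersect trivially in pairs.
Next,
\[
	\ell_{i,w}(x,\delta_jx^q)=g_{i,\delta_j}(wx)/b_i.
\]
For $x \neq 0$ this is nonzero, which completes (A1).
It lies in $H$ if and only if $wx \in b_ix_{i,\delta_j}H$.
This holds for exactly one pair $(i,w)$, since the coset $xP$ determines $i$, and then $w$ is determined.
Thus (A2) holds.
\end{proof}

\section{Edge-regular graphs with prescribed parameters}
\label{sec:prescribed}

Call a graph, regular or not, a \textbf{$\lambda$-graph} if each of its edges lies in exactly $\lambda$ triangles.
In Section~\ref{sec:clique} we shall make a $\lambda$-graph regular by adding edges, and the following result supplies those edges.
We make no attempt to optimise the exponents.

\begin{theorem}\label{thm:filler}
Let $\lambda$ be sufficiently large.
Let $d$ and $n$ be integers such that $\lambda^{1.9} \leqslant d \leqslant \lambda^{2.1}$, the product $d\lambda$ is even, $n \geqslant \lambda^{2.9}$, and $12$ divides $n$.
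Then there is an edge-regular graph with parameters $(4n,d,\lambda)$ whose vertex set is the union of four cocliques of size $n$.
\end{theorem}

For the rest of the section, $\lambda$ and $d$ are as in the theorem.
We use three kinds of $\lambda$-graphs, which we call \textbf{bricks}.
\begin{itemize}
	\item The graph $T=K_{\lambda,\lambda,\lambda}$, which has valency $2\lambda$.
	\item The graph $T'$ on $\Z_3 \times \Z_{\lambda+2}$ in which two vertices are adjacent if they differ in both coordinates.
	It has valency $2\lambda+2$.
	\item A graph $J(x)$ for each residue $x$ modulo $2\lambda$ with $x\lambda$ even.
	Represent $x$ by an integer with $4\lambda \leqslant x<6\lambda$.
	The \textbf{rim} is a circulant graph on $\Z_x$ whose connection set is a symmetric $\lambda$-subset of $\{i : x/3<i<2x/3\}$.
	It is $\lambda$-regular, triangle-free, and $3$-colourable.
	The \textbf{hub} is a coclique of size $\lambda$, each vertex of which is joined to the whole rim.
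	Hub vertices have valency $x$ and rim vertices have valency $2\lambda$, so the valencies sum to $3\lambda x$.
\end{itemize}
Every brick is $4$-colourable and has at most $7\lambda$ vertices.
Its valencies are at most $6\lambda$ and their sum is at least $6\lambda^2$.

Consider a family of bricks, which may share vertices and edges.
The \textbf{weight} of a vertex is the sum of its valencies in the bricks that contain it.

\begin{lemma}\label{lem:weights}
Let $Z$ be a set whose cardinality $z$ is a multiple of $12$ with $\lambda^{1.2} \leqslant z \leqslant 2\lambda^{1.2}$.
Then there is a family of at most $\lambda^{1.3}$ bricks, with vertex sets contained in $Z$, in which every element of $Z$ has weight $d$.
\end{lemma}
\begin{proof}
At first we allow the bricks to use new vertices outside $Z$.
The \textbf{error} of a vertex is the residue modulo $2\lambda$ of its weight if it is new, and of its weight minus $d$ if it is in $Z$.
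All rims below consist of previously unused new vertices, so their vertices have error $0$.

\emph{Step 1.}
Set $t=\lfloor z/\lambda \rfloor$ and write $zd/12=\beta+\kappa\lambda$ with $0 \leqslant \beta<\lambda$.
Take $t$ bricks $J(d)$ with disjoint hubs in $Z$, and one brick $J(4\kappa-td)$ on new vertices.
Take $\beta$ disjoint copies of $T'$ on new vertices.
For each of these copies, take three bricks $J(-2)$ whose hubs are disjoint subsets of it.
Modulo $6\lambda^2$, the total weight is
\[
	3\lambda\bigl(td+(4\kappa-td)\bigr)+\beta\bigl(6(\lambda+1)(\lambda+2)-18\lambda\bigr) \equiv 12\kappa\lambda+12\beta=zd.
\]
In particular, the errors sum to $0$.
At most $(z-t\lambda)+\lambda+6\beta<8\lambda$ vertices have nonzero error.
If $\lambda$ is odd, then all errors are even.

\emph{Step 2.}
List the vertices with nonzero error as $y_1,\dots,y_p$.
For $i=1,\dots,p-1$ in turn, let $x$ be the current error of $y_i$ and let $W$ be a set of $\lambda-1$ unused new vertices.
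Add a brick $J(-x)$ with hub $W \cup \{y_i\}$ and a brick $J(x)$ with hub $W \cup \{y_{i+1}\}$.
This moves the error of $y_i$ to $y_{i+1}$ and does not change the total weight modulo $6\lambda^2$.
At the end, all errors are $0$.
We have used at most $21\lambda$ bricks, and hence at most $147\lambda^2$ new vertices.
Each vertex is in at most three bricks.

\emph{Step 3.}
One at a time, identify each new vertex with an element of $Z$.
We require that the vertices of each brick stay distinct, and that no element receives more than $\lceil 300\lambda^{0.8} \rceil$ new vertices.
At each stage the first requirement excludes at most $21\lambda<z/2$ elements and the second excludes fewer than $z/2$, so this can be done.
Now each element of $Z$ has weight congruent to $d$ modulo $2\lambda$.
This weight is $O(\lambda^{1.8})$, and so it is at most $d/2$.

\emph{Step 4.}
Write the weight of $y \in Z$ as $d-2\lambda\alpha_y$.
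Then $\alpha_y$ is an integer between $d/(4\lambda)$ and $d/(2\lambda)$.
The total weight is congruent to $zd$ modulo $6\lambda^2$, so $\sum_y \alpha_y=3\lambda g$ for some integer $g$.
Moreover, $g \geqslant zd/(12\lambda^2) \geqslant \alpha_y$ for all $y$.
Form a list in which each $y$ occurs $\alpha_y$ times consecutively, and deal the list cyclically into $g$ piles.
Each pile consists of $3\lambda$ distinct elements.
Placing a brick $T$ on each pile makes every weight equal to $d$.

The number of bricks is at most $zd/(6\lambda^2) \leqslant \lambda^{1.3}$.
\end{proof}

To separate the bricks from each other we use the method of Ruzsa and Szemer\'edi~\cite{RS}.
It requires the following standard variant of Behrend's construction~\cite{Behrend}.

\begin{lemma}\label{lem:behrend}
For each integer $N \geqslant \lambda^{1.6}$ there is a set $A \subset \Z_N$ with $|A| \geqslant 4\lambda^{1.3}$ such that, for all $a,a',a'' \in A$ and all distinct $i,j,l \in \{0,1,2,3\}$,
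\begin{enumerate}[(i)]
	\item $(j-i)a=(j-i)a'$ implies $a=a'$;
	\item $(j-i)a+(l-j)a'+(i-l)a''=0$ implies $a=a'=a''$.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $b=\lceil 2\lambda^{0.13} \rceil$, and let $A$ consist of the $b^{10}$ integers
\[
	\sum_{i=1}^{10} x_i(3b)^{i-1}+\|\mathbf x\|^2(3b)^{10}, \qquad \mathbf x \in \{0,\dots,b-1\}^{10}.
\]
These are $O(\lambda^{1.56})$, so they are less than $N/3$, and (i) follows.
After renaming, the equation in (ii) reads $pa+p'a'=(p+p')a''$ with $p,p' \geqslant 1$ and $p+p' \leqslant 3$.
It therefore holds over $\Z$, and no carries occur in the lowest ten digits in base $3b$.
So the corresponding vectors satisfy both $p\mathbf x+p'\mathbf x'=(p+p')\mathbf x''$ and $p\|\mathbf x\|^2+p'\|\mathbf x'\|^2=(p+p')\|\mathbf x''\|^2$.
By strict convexity, $\mathbf x=\mathbf x'=\mathbf x''$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:filler}]
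First suppose that $n=zN$, with $z$ as in Lemma~\ref{lem:weights} and $N \geqslant \lambda^{1.6}$.
For each brick $B$ from Lemma~\ref{lem:weights}, fix a proper colouring with colours $0,1,2,3$, and consider its four cyclic shifts $\chi$.
Assign to each pair $(B,\chi)$ its own element $a$ of the set $A$ from Lemma~\ref{lem:behrend}.
For each pair $(B,\chi)$ and each $t \in \Z_N$, place a copy of $B$ in $Z \times \Z_N \times \{0,1,2,3\}$ by the map
\[
	y \mapsto \bigl(y,\ t+\chi(y)a,\ \chi(y)\bigr).
\]
Let $\Phi$ be the union of these copies.
The last coordinate divides $\Phi$ into four cocliques of size $n$.

An edge from $(y,\tau,i)$ to $(y',\tau',j)$ satisfies $\tau'-\tau=(j-i)a$ and $t=\tau-ia$.
So the copies are edge-disjoint, by Lemma~\ref{lem:behrend}(i).
By Lemma~\ref{lem:behrend}(ii), the three edges of a triangle have the same $a$, and hence the same $t$.
Thus every triangle lies in a single copy, and $\Phi$ is a $\lambda$-graph.
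The vertex $(y,\tau,i)$ lies in exactly one copy of each brick containing $y$, so it has valency $d$.

In general, choose a multiple $z$ of $12$ with $\lambda^{1.2} \leqslant z \leqslant 2\lambda^{1.2}-12$.
The integer $n-(2z+12)\lceil \lambda^{1.6} \rceil$ is a multiple of $12$ greater than $z^2$, so it is a non-negative integer combination of $z$ and $z+12$.
Hence $n=zN+(z+12)N'$ with $N,N' \geqslant \lambda^{1.6}$.
Take the disjoint union of the two corresponding graphs.
\end{proof}

\section{Prescribing the regular clique}
\label{sec:clique}

We now construct a $\lambda$-graph that has an $e$-regular clique of order $s$, and then make it regular using Theorem~\ref{thm:filler}.
Fix $e \geqslant 1$.
Throughout this section, $s$ is sufficiently large in terms of $e$, and implied constants depend only on $e$.
Set
\[
	G=\Z_2^{2e-1} \oplus \Z_3^{e(e-1)/2}, \quad h=|G|, \quad u_1=384he^2+1, \quad u_2=u_1(u_1-1)+2,
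\]
and
\[
	w=u_2!\,s, \quad \nu=192hw, \quad \lambda=s-2+e(e-1)\nu, \quad k=(s-1)(1+e\nu).
\]
Observe that $\lambda=\Theta(s)$, $k=\Theta(s^2)$, and $\lambda \leqslant e^2\nu$.

\subsection{The local structure}

In the next lemma, the label of a vertex will become its set of neighbours in the clique.

\begin{lemma}\label{lem:module}
Let $u \in \{u_1,u_2\}$ and let $U_r$, for $r \in \Z_4$, be disjoint sets of size $u$.
There is a graph $M_u$ with $O(s)$ vertices, in which each vertex $x$ has as its \textbf{label} $B(x)$ an $e$-subset of one of the $U_r$, such that
\begin{enumerate}[(i)]
	\item each element of $U_r$ is in the labels of $he(u-1)w$ vertices, and each $2$-subset of $U_r$ is in the labels of $he(e-1)w$ vertices;
	\item if $c \in B(x)$, then exactly $\lambda-e+1$ neighbours of $x$ have $c$ in their label;
	\item adjacent vertices $x$ and $y$ have exactly $\lambda-|B(x) \cap B(y)|$ common neighbours;
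	\item the vertex set is partitioned into \textbf{classes}, each of which is a coclique of at least $\lambda-1$ vertices having equal valencies.
\end{enumerate}
\end{lemma}
\begin{proof}
We first build a graph $P_r$ with labels in $U_r$.
Let $\Omega$ be a family of $u(u-1)w$ injections $\{1,\dots,e\} \times \Z_3 \to U_r$ in which every injection occurs equally often.
This is possible since $u!$ divides $w$.
We treat repeated injections as different members of $\Omega$.
Note that $|\Omega|/(2u) \geqslant e^2\nu \geqslant \lambda$.

The vertex set of $P_r$ is $G \times \Omega$, and we call the sets $\{b\} \times \Omega$ \textbf{layers}.
Let $\sigma(b)$ be the sum of the $\Z_3$-coordinates of $b \in G$.
Give $(b,\phi)$ the ordered label $\bigl(\phi(1,\sigma(b)),\dots,\phi(e,\sigma(b))\bigr)$.
In each layer, all ordered $e$-tuples of distinct elements of $U_r$ occur equally often.
This gives (i).

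Assign a \textbf{type} $(i,m)$ to each of the $2e-1$ coordinates of $G$ that take values in $\Z_2$, as follows.
For each $i<e$, one coordinate has type $(i,\lambda-e+1)$.
A further $e-1$ coordinates have type $(e,e-1)$, and the last has type $(e,\lambda-e(e-1))$.
For each $i \in \{1,\dots,e\}$, the values $m$ over all coordinates of type $(i,m)$ sum to $\lambda-e+1$.

We put edges between layers $b$ and $b'$ only if $b$ and $b'$ differ in exactly one coordinate.
\begin{itemize}
	\item If it is a $\Z_3$-coordinate, join $(b,\phi)$ to $(b',\phi)$ for each $\phi \in \Omega$.
	These two vertices have disjoint labels.
	\item If it is a $\Z_2$-coordinate of type $(i,m)$, join the layers by an $m$-regular bipartite graph, in which the labels of adjacent vertices agree in position $i$ and have no other element in common.
\end{itemize}
In the second case, the permitted pairs form a regular bipartite graph of valency
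\[
	\frac{|\Omega|}{u}\prod_{j=1}^{e-1}\frac{u-e+1-j}{u-j} \geqslant \frac{|\Omega|}{2u} \geqslant m.
\]
By K\H{o}nig's theorem it is a union of disjoint perfect matchings, so the required subgraph exists.

By the choice of types, (ii) holds in $P_r$.
A triangle of $P_r$ lies in three layers that differ only in one $\Z_3$-coordinate.
So an edge of the first kind lies in exactly one triangle, and an edge of the second kind lies in none.
Hence
\begin{equation}\label{eq:one}
	\text{adjacent $x,y$ have $1-|B(x) \cap B(y)|$ common neighbours in $P_r$.}
\end{equation}

Now divide the coordinates of $G$ into $e$ groups.
For $i<e$, the $i$th group consists of the coordinate of type $(i,\lambda-e+1)$ and one coordinate of type $(e,e-1)$.
The last group consists of the coordinate of type $(e,\lambda-e(e-1))$ and all the $\Z_3$-coordinates.
Choose a group and fix the values of all coordinates outside it.
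We call the subgraph induced on the resulting union of layers a \textbf{link}.
Each link is $\lambda$-regular, each edge of $P_r$ lies in exactly one link, and there are at most $eh$ links.

To form $M_u$, take the disjoint union of the four graphs $P_r$.
For each link $R$ of $P_r$, choose a set $W_R$ of $\lambda-1$ vertices in layer $0$ of $P_{r+1}$, and join every vertex of $W_R$ to every vertex of $R$.
Since $|\Omega| \geqslant 2u\lambda \geqslant (eh+1)\lambda$, we can take the sets $W_R$ to be disjoint, and at least $\lambda$ vertices of each layer $0$ are left over.
The new edges join vertices with disjoint labels, so (ii) still holds.

We check (iii).
First let $xy$ be an edge of a link $R$ of $P_r$.
The common neighbours of $x$ and $y$ in $P_{r+1}$ are exactly the vertices of $W_R$, because links are induced and edge-disjoint.
There are none in $P_{r-1}$, because the vertices of $P_r$ with neighbours there lie in one layer, which is a coclique.
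Now apply \eqref{eq:one}.
Next let $x$ be a vertex of $R$ and let $y \in W_R$.
Their common neighbours lie in $P_r \cup P_{r+1}$.
There are none in $P_{r+1}$, since $y$ and all neighbours of $x$ in $P_{r+1}$ lie in layer $0$.
Those in $P_r$ are the $\lambda$ neighbours of $x$ in $R$.

For (iv), take as classes the sets $W_R$, the leftover part of each layer $0$, and all the other layers.
\end{proof}

\subsection{Covering the clique}

A \textbf{pairwise balanced design} is a family of subsets of a set of points, called \textbf{blocks}, such that any two points lie in exactly one block.

\begin{theorem}[Wilson~\cite{Wilson}]\label{thm:wilson}
Let $K$ be a set of integers greater than $1$ such that $\gcd\{u-1 : u \in K\}=1$ and $\gcd\{u(u-1) : u \in K\}=2$.
Then, for all sufficiently large $v$, there is a pairwise balanced design on $v$ points with block sizes in $K$.
\end{theorem}

\begin{corollary}\label{cor:pbd}
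There is a pairwise balanced design on $s$ points with block sizes $u_1$ and $u_2$ that has $\Theta(s^2)$ blocks of each size.
\end{corollary}
\begin{proof}
Since $u_2 \equiv 2 \pmod{u_1(u_1-1)}$, Theorem~\ref{thm:wilson} applies to $\{u_1,u_2\}$.
Set $L=(u_1-1)(u_2-1)$.
Fix a sufficiently large $v_1 \equiv 2 \pmod L$ and set $v_2=Lv_1(v_1-1)+2$.
For $i=1,2$ there is a design on $v_i$ points with block sizes in $\{u_1,u_2\}$.
It uses both sizes, since neither $u_1-1$ nor $u_2-1$ divides $v_i-1$.
Theorem~\ref{thm:wilson} also applies to $\{v_1,v_2\}$.
Take a design on $s$ points with block sizes in $\{v_1,v_2\}$, and replace each of its $\Theta(s^2)$ blocks by one of the two designs above.
\end{proof}

Fix such a design, and denote its point set by $\C$.

\begin{lemma}\label{lem:array}
For each $u \in \{u_1,u_2\}$ there is an array of blocks with the following properties.
It has $192$ columns, divided into four \textbf{sides} of $48$ columns each, its rows are divided into \textbf{batches}, and
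\begin{enumerate}[(i)]
	\item each column lists every block of size $u$ exactly once, and no others;
	\item the blocks in each row are pairwise disjoint;
	\item each batch has at least $s^{1.95}$ rows;
	\item two entries in the same batch but on different sides are disjoint.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N=\Theta(s^2)$ be the number of blocks of size $u$.
Each block meets $O(s)$ blocks.
We fill the columns one at a time.
Call a row and a block of size $u$ compatible if the block is disjoint from the entries already in the row.
In the resulting bipartite graph, every vertex has valency $N-O(s) \geqslant N/2$.
By Hall's theorem there is a perfect matching, which gives the next column.
Thus (i) and (ii) hold.

Number the sides $0,1,2,3$.
Say that a row \textbf{fits} a map $f : \C \to \{0,1,2,3\}$ if, for each $i$, the map $f$ takes the value $i$ at all points of the blocks on side $i$ of that row.
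By (ii), a given row fits a uniformly random map with probability $p=4^{-192u}$.
Choose $F=\lceil \log^2 s \rceil$ such maps independently.
The probability that some row fits none of them is at most $N(1-p)^F=o(1)$.
The number of rows that fit a given map has mean $pN$.
Its variance is $O(Ns)$, because each row shares points with only $O(s)$ rows.
By Chebyshev's inequality, this number is less than $pN/2$ with probability $O(1/s)$.
So we can choose the $F$ maps such that every row fits one of them, and each of them is fitted by at least $pN/2$ rows.

Assign to each map in turn $\lfloor pN/(2F) \rfloor \geqslant s^{1.95}$ unassigned rows that fit it.
Then assign each remaining row to any map that it fits.
The rows assigned to one map form a batch, and (iii) and (iv) follow.
\end{proof}

\subsection{Edge-regularity}

Define a graph $\Gamma_0$ as follows.
Start with a clique on $\C$.
For each $u \in \{u_1,u_2\}$, each row of the array for $u$, and each side, split the $48$ blocks into $12$ quadruples.
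For each quadruple, add a new copy of $M_u$ in which these four blocks play the roles of the sets $U_r$.
Finally, join each vertex of each copy to the points of its label.

\begin{lemma}\label{lem:gamma0}
The graph $\Gamma_0$ is a $\lambda$-graph in which $\C$ is an $e$-regular clique.
It has $s+s(s-1)\nu$ vertices.
The vertices of $\C$ have valency $k$, and all other vertices have valency $O(s)$.
\end{lemma}
\begin{proof}
Every label has size $e$, so $\C$ is $e$-regular.
Every block is used $192$ times.
So, by Lemma~\ref{lem:module}(i), an edge in $\C$ lies in $s-2+192he(e-1)w=\lambda$ triangles.
Likewise, a vertex $c \in \C$ has
\[
	192hew\sum_{U \ni c}(|U|-1)=e\nu(s-1)
\]
neighbours outside $\C$, where the sum is over the blocks containing $c$.
Hence $c$ has valency $k$, and there are $s(s-1)\nu$ vertices outside $\C$.
These have valency $O(s)$, since $M_u$ has $O(s)$ vertices.

By Lemma~\ref{lem:module}(ii), an edge with exactly one end in $\C$ lies in $(e-1)+(\lambda-e+1)=\lambda$ triangles.
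By Lemma~\ref{lem:module}(iii), the remaining edges also lie in $\lambda$ triangles.
\end{proof}

\begin{theorem}\label{thm:ERG}
By adding edges to $\Gamma_0$, one can obtain an edge-regular graph $\Gamma$ with parameters $(s+s(s-1)\nu,k,\lambda)$.
Each added edge joins two copies of $M_u$ from the same batch, and so $\C$ is an $e$-regular clique of $\Gamma$.
\end{theorem}
\begin{proof}
Fix $u$, a batch of the array for $u$, and a class $Q$ of $M_u$.
For $i \in \{0,1,2,3\}$, let $Y_i$ be the union of the sets corresponding to $Q$ in all copies of $M_u$ on side $i$ of this batch.
Call $Y=Y_0 \cup Y_1 \cup Y_2 \cup Y_3$ a \textbf{cell}.
The cells partition the vertices outside $\C$, and each cell is a coclique of $\Gamma_0$.

The four sets $Y_i$ have the same size $n$.
It is a multiple of $12$, and $n \geqslant s^{1.95}(\lambda-1) \geqslant \lambda^{2.9}$.
All vertices of $Y$ have the same valency $k'=O(s)$ in $\Gamma_0$.
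So $d=k-k'$ lies between $\lambda^{1.9}$ and $\lambda^{2.1}$.
In a $\lambda$-graph every neighbourhood induces a $\lambda$-regular graph, so $k\lambda$ and $k'\lambda$ are even, and hence so is $d\lambda$.
By Theorem~\ref{thm:filler}, we can place on $Y$ an edge-regular graph with parameters $(4n,d,\lambda)$ in which each $Y_i$ is a coclique.
Doing so for every cell gives a $k$-regular graph $\Gamma$.

It remains to show that no triangle of $\Gamma$ contains both an old edge and a new edge.
A triangle with two new edges lies in one cell, so its third edge is also new.
A triangle with exactly one new edge $xy$ gives a common neighbour of $x$ and $y$ in $\Gamma_0$.
But $x$ and $y$ belong to different sides of one batch.
They therefore lie in different copies of $M_u$, and their labels are disjoint by Lemma~\ref{lem:array}(iv).
So they have no common neighbour in $\Gamma_0$.
\end{proof}

\section{On being strongly regular}
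\label{sec:notSRG}

We now show that the graphs of Section~\ref{sec:spread} and Section~\ref{sec:clique} are strictly Neumaier.

\begin{corollary}\label{cor:notSRGX}
For any admissible data, the graph $X$ is not strongly regular.
\end{corollary}
\begin{proof}
Since $e<n$, there are non-adjacent vertices in different fibres.
By (A1), two vertices of one fibre that differ by a nonzero element of $L_{e+1}$ are also non-adjacent.
By Lemma~\ref{lem:common}, the numbers of common neighbours of these two pairs differ by $n$.
\end{proof}

\begin{corollary}\label{cor:notSRGGamma}
The graph $\Gamma$ of Theorem~\ref{thm:ERG} has diameter $3$ and is not strongly regular.
\end{corollary}
\begin{proof}
Every vertex has a neighbour in the clique $\C$, so the diameter is at most $3$.
Let $x$ be a vertex of a copy of $M_{u_1}$.
Only $O(s)$ blocks meet $B(x)$, so some vertex $y$ of a copy of $M_{u_2}$ has a label disjoint from $B(x)$.
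No edge of $\Gamma$ joins a copy of $M_{u_1}$ to a copy of $M_{u_2}$.
Hence $x$ and $y$ are non-adjacent and have no common neighbour.
Thus the diameter is $3$, whereas a connected strongly regular graph has diameter at most $2$.
\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:ERG} and Corollary~\ref{cor:notSRGGamma}, with $\gamma=192h\,u_2!$.
For Theorem~\ref{thm:spread}, take the admissible data of Proposition~\ref{pro:admissible}.
The graph $X$ has $(m+1)n^2=n^2(n+e-1)/e$ vertices, and Lemma~\ref{lem:spread}, Lemma~\ref{lem:common}(i), and Corollary~\ref{cor:notSRGX} give the remaining assertions.

\begin{example}
Suppose that $e+1 \geqslant 3$ is a prime power.
Then we may take $q=e+1$ and $r=1$, and Theorem~\ref{thm:spread} applies to $n=q^a$ for every $a \geqslant 2$.
For $e=2$ and $e=3$, the first members of the family have parameters $(405,96,18;2,9)$ and $(1536,300,52;3,16)$, respectively.
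\end{example}

The graphs of Greaves and Koolen~\cite{GK18} are Cayley graphs.
We do not claim that the graphs constructed here are vertex-transitive, and the version of the nexus problem for Cayley graphs, raised in \cite{EGRZ}, remains open.

\textbf{Question A.}
Is every positive integer the nexus of a strictly Neumaier Cayley graph?

For each nexus $e$, Theorem~\ref{thm:main} leaves only finitely many clique orders undecided.
Our threshold $s_0$ is very large, and we have not made it explicit.
Some threshold is needed, since $s \geqslant e$ trivially and $s \geqslant 4$ by \cite{GK18}.
Several further small parameter sets are ruled out in \cite{ACDKZ,ADZ}.

\textbf{Question B.}
What is the least possible value of $s_0$ as a function of $e$, if one asks only for some strictly Neumaier graph with nexus $e$ and clique order $s$ for each $s \geqslant s_0$?

In both of our constructions the order of the clique grows with the number of vertices.

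\textbf{Question C.}
Is there a pair $(e,s)$ for which infinitely many strictly Neumaier graphs have an $e$-regular clique of order $s$?

\end{document}
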